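# Permutations of order dividing a given integer: a proof by revealing three cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P(n,m)$ be the proportion of permutations $g\in S_n$ with $g^m=1$. We give a short, self-contained proof of the estimates of Niemeyer and Praeger for $P(n,m)$ when $n\le m=O(n)$. A single inequality, obtained by revealing three cycles of a random permutation, bounds the whole error term. One further paragraph improves their error $O(n^{-5/2+o(1)})$ to $O(n^{-3})$, which is best possible in their asymptotic formulae. We also correct a summation limit in their statement.

## 1. Introduction

Write $\tau(m)$ for the number of positive divisors of $m$. For positive integers $q$ and $m$, put
$$
C(q,m)=\sum_{\substack{i,j\ge 1,\ \ ij=q^2\\ (q+i)\mid m,\ \ (q+j)\mid m}}\Bigl(1+\frac{i+j}{2q}\Bigr).
$$
The sum is over ordered pairs of integers, and it is bounded in terms of $q$.

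### Known results

Warlimont [7] proved that $P(n,n)=1/n+c/n^2+O(n^{-3+o(1)})$, where $c=2$ for even $n$ and $c=0$ for odd $n$. Beals, Leedham-Green, Niemeyer, Praeger and Seress [2] proved that $P(n,m)\le(1+o(1))/n$ for certain other $m$. An explicit bound $P(n,m)\le 1/n+3.345\,m/n^2$ for $m\ge n-1$ is given in [6].

The best general asymptotic results are those of Niemeyer and Praeger [5]. Their main theorem [5, Theorem 1.1] consists of (a) and (b) below, and its companion [5, Theorem 1.2] is (c). In each case $r\ge1$ is a fixed integer and $n\to\infty$.

**(a)** If $m=rn$, then
$$P(n,m)=\frac1n+\frac{C(r,m)}{n^2}+O(n^{-5/2+o(1)}).$$

**(b)** If $r+1=t!$ and $m=t!\,(n-t)$, then
$$P(n,m)=\frac1n+\frac{t+C(r+1,m)}{n^2}+O(n^{-5/2+o(1)}).$$

**(c)** If $rn<m<(r+1)n$ and $0<\delta\le 1/4$, then
$$P(n,m)\le\frac{\alpha\,(r+1)}{m}+\frac{4(r+3)^4}{r^2n^2}+O(n^{-5/2+2\delta}),$$
where, with $K=2(r+1)(r+2)$,
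$$
\alpha=\begin{cases}1&\text{if } (r+1)\mid m\ \text{ and }\ n-\dfrac{m}{r+1}<\dfrac{m}{K-1},\\[4pt] 0&\text{otherwise.}\end{cases}
$$

Statement (b) includes a necessary correction. In the arXiv version of [5], a summation limit in the definition of the constant is too small by one; see Section 6.

### What is new

The main contribution is a short proof of the following explicit forms of (a)–(c).

**Theorem A.** *Let $q\ge1$ and $t\ge0$ be integers with $t!\mid q$. Put $N=n-t$ and $m=qN$, and suppose that $N>12q^3t$. Then*
$$
0\le P(n,m)-\frac1N-\frac{C(q,m)}{N^2}\le\Bigl(\frac{12q^4\,\tau(m)}{m}\Bigr)^3 .
$$

**Theorem B.** *Let $r,n,m$ be positive integers with $rn<m<(r+1)n$, and let $K$ and $\alpha$ be as in* (c). *Then*
$$
P(n,m)\le\frac{\alpha\,(r+1)}{m}+\frac{K^2}{m^2}+\Bigl(\frac{K^2\,\tau(m)}{m}\Bigr)^3 .
$$

Recall that $\tau(m)=O_\varepsilon(m^\varepsilon)$ for every $\varepsilon>0$. Indeed, $\tau(m)/m^\varepsilon=\prod_{p^e\|m}(e+1)/p^{e\varepsilon}$, where the factors with $p^\varepsilon\ge2$ are at most $1$ and the boundedly many others are bounded. So, for fixed $q$ and $r$, both error terms are $O(n^{-3+o(1)})$.

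Theorem A with $(q,t)=(r,0)$ now gives (a). With $q=t!$ it gives (b), since $1/N=1/n+t/n^2+O(n^{-3})$ and $1/N^2=1/n^2+O(n^{-3})$. Theorem B gives (c), since $K^2<4(r+3)^4$ and $m>rn$.

Sections 2–4 contain the complete proofs. Section 5 reduces both error terms to $O(n^{-3})$.

### Comparison with earlier proofs

The proof in [5] is the only proof of (a)–(c) that I know of. It calls a cycle large if its length is at least $m^s$, and treats separately the permutations with $0$, $1$, $2$, $3$ and at least $4$ large cycles. It uses eight recursive formulae, an auxiliary theorem on permutations with no large cycle, and further subdivisions with a balancing of exponents.

Warlimont's method also separates large and small cycles. Beker [3, Proposition 4.1] adapts it to obtain a second-order estimate for the probability of certain exact orders; see also [4].

The proof below needs none of this. Its ingredients are elementary and have precedents:

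- Revealing cycles one at a time is classical [1, §1.1].
- One step of that process gives $P(n,m)\le\tau(m)/n$. This is recorded in [3, Corollary 2.2], and two steps are used in [3] for a first-order estimate.
- The wide spacing of the large divisors of $m$ is used in [5, §3].

The simplification comes from classifying permutations by the *number of points outside their two longest cycles*. If this number is at least a small constant times $m$, one inequality applies, however those points are arranged into cycles. Otherwise, divisibility leaves only a few possibilities for the longest cycles.

## 2. Revealing cycles

Throughout, $g$ is a uniformly random element of $S_n$, and fixed points count as cycles. Thus $g^m=1$ exactly when every cycle length divides $m$.

Let $R_k$ be the number of points outside the $k$ longest cycles of $g$, with $R_k=0$ if $g$ has at most $k$ cycles. Let $a\ge b$ be the lengths of the two longest cycles, with $b=0$ if $g$ is an $n$-cycle. Then $R_2=n-a-b$.

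**Lemma.** *For all integers $m\ge1$, $k\ge0$ and all real $h>0$,*
$$
\Pr(g^m=1\text{ and }R_k\ge h)\le\bigl(\tau(m)/h\bigr)^{k+1}.
$$

*Proof.* Reveal the cycles of $g$ one at a time, always taking the cycle through the least point not yet covered. Suppose that $\ell\ge1$ points are uncovered. Given the cycles revealed so far, $g$ permutes these points uniformly at random. So the next cycle has any given length $d\in\{1,\dots,\ell\}$ with probability
$$\binom{\ell-1}{d-1}\frac{(d-1)!\,(\ell-d)!}{\ell!}=\frac1\ell .$$

Call a step *successful* if it starts with at least $h$ uncovered points and reveals a cycle whose length divides $m$. Whatever has been revealed before, a step is successful with probability at most $\tau(m)/h$.

Any $k$ or fewer cycles leave at least $R_k$ points uncovered. Hence, if $g^m=1$ and $R_k\ge h$, the first $k+1$ steps all take place and are successful. ∎

We also use a standard count. Let $d_1,\dots,d_k$ be positive integers with sum $s\le n$. There are $n!/\bigl((n-s)!\,d_1\cdots d_k\bigr)$ ordered tuples of disjoint cycles with these lengths, and each tuple occurs in $(n-s)!$ permutations. Therefore
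$$
\mathbb E\,\#\{\text{ordered tuples of distinct cycles of $g$ with lengths }d_1,\dots,d_k\}=\frac1{d_1\cdots d_k}.\tag{1}
$$
In particular, $g$ has such a tuple with probability at most $1/(d_1\cdots d_k)$.

## 3. Proof of Theorem A

Put $h=m/(12q^4)=N/(12q^3)$, so that $h>t$. Let $E$ be the event that $g$ has either a cycle of length $N$, or two cycles whose lengths divide $m$ and add up to $N$. On $E$, every other cycle has length at most $t$, and such a length divides $m$. So $E$ implies $g^m=1$.

**The probability of $E$.** Two divisors of $m$ that are less than $N=m/q$ have the form $m/(q+i)$ and $m/(q+j)$ with integers $i,j\ge1$. Their sum is $N$ exactly when
$$(q+i)(q+j)=q(2q+i+j),\qquad\text{that is,}\qquad ij=q^2.$$
In that case both are at least $m/(q+q^2)>h>t$.

So the one or two cycles in the definition of $E$ are uniquely determined by $g$: they are its cycles of length greater than $t$. By (1), with a factor $\frac12$ because each pair of cycles has two orderings,
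$$
\Pr(E)=\frac1N+\frac12\sum_{(i,j)}\frac{(q+i)(q+j)}{q^2N^2}=\frac1N+\frac{C(q,m)}{N^2}.
$$
Here $(i,j)$ runs over the pairs in the definition of $C(q,m)$.

**Everything else.** By the Lemma with $k=2$, it remains to show that $g^m=1$ and $R_2<h$ together imply $E$. Assume both. Since $N-a-b=R_2-t$, we have
$$
|N-a-b|<h.\tag{2}
$$
Hence $2a>N-h>2N/3$, so $a=m/u$ for a positive integer $u<3q$. If $a=N$, then $E$ holds. Otherwise $|N-a|\ge m/(qu)>m/(3q^2)$, and (2) gives
$$b>\frac{m}{3q^2}-h\ge\frac{m}{4q^2}.$$
Thus $b=m/v$ for a positive integer $v<4q^2$. Now
$$N-a-b=m\Bigl(\frac1q-\frac1u-\frac1v\Bigr)$$
is an integer multiple of $m/(quv)$, which exceeds $h$. By (2), this multiple is zero. So $a+b=N$, and $E$ holds. ∎

## 4. Proof of Theorem B

Put $h=m/K^2$. The Lemma with $k=2$ accounts for the last term of the bound, so consider $g$ with $g^m=1$ and $R_2<h$. Write $a=m/u$. We have $a\le n<m/r$ and
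$$
2a>n-h>\frac m{r+1}-\frac{m}{(r+1)(2r+3)}=\frac{2m}{2r+3}.
$$
Hence $r+1\le u\le 2r+2$.

By (1), the case in which $u=r+1$ and $\alpha=1$ contributes at most $\alpha(r+1)/m$.

In every other case, $n-a\ge m/(K-1)$. For $u=r+1$, this holds because $\alpha=0$. For $u\ge r+2$, it holds because $n-a>\frac m{r+1}-\frac m{r+2}=\frac{2m}K$. Therefore
$$
b>n-a-h\ge\frac m{K-1}-\frac m{K^2}>\frac mK .
$$
Distinct divisors $m/v$ and $m/v'$ of $m$ that exceed $m/K$ differ by at least $m/(vv')>h$. Since $b$ lies in the interval $(n-a-h,\ n-a]$, it is determined by $a$.

So there are at most $r+2$ possible pairs $(a,b)$. By (1), each has probability at most $1/(ab)\le(2r+2)K/m^2$. Together they contribute at most $(r+2)(2r+2)K/m^2=K^2/m^2$. ∎

This completes the proof of (a), (b) and (c).

## 5. The optimal error term

**Proposition.** *The error terms in Theorems A and B may be replaced by $O_q(n^{-3})$ and $O_r(n^{-3})$, respectively.*

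*Proof.* In both proofs the error term is a bound for $\Pr(g^m=1\text{ and }R_2\ge h)$, where $m/h$ is a constant depending only on $q$ or $r$. If $R_2\ge h$, then either $R_3\ge h/2$, or the three longest cycles all have length greater than $h/2$. At most $2m/h$ divisors of $m$ exceed $h/2$. So the Lemma and (1), both with $k=3$, give
$$
\Pr(g^m=1\text{ and }R_2\ge h)\le\Bigl(\frac{2\tau(m)}h\Bigr)^4+\Bigl(\frac{2m}h\Bigr)^3\Bigl(\frac2h\Bigr)^3 .
$$
This is $O(n^{-3})$, because $h\asymp m\asymp n$ and $\tau(m)=O(m^{1/4})$. ∎

In Theorem A this order is best possible for every $q$ and $t$. If $3\mid N$, the permutations with three cycles of length $N/3$ satisfy $g^m=1$ and lie outside $E$. By (1), their proportion is $9/(2N^3)$.

The Proposition also sharpens [5, Corollary 1.4]. In the setting of Theorem A,
$$
\Pr(g\text{ has an $N$-cycle}\mid g^m=1)=\frac{1}{N\,P(n,m)}=1-\frac{C(q,m)}n+O_q(n^{-2}).
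$$

## 6. The summation limit in (b)

Put $q=r+1=t!$ and $N=n-t$. The constant $c'(r)$ printed in the arXiv version of [5, Theorem 1.1(b)] is the sum of $1+\frac{i+j-2}{2q}$ over the pairs satisfying
$$1<i,j\le q^2,\qquad (i-1)(j-1)=q^2,\qquad (r+i)\mid m,\qquad (r+j)\mid m .$$
The upper limit should be $q^2+1$. With that limit, shifting both indices by one turns the sum into $C(q,m)$.

The printed limit omits the pairs $(2,q^2+1)$ and $(q^2+1,2)$. These satisfy the divisibility conditions exactly when $(q+1)\mid N$. For all other $N$, the printed constant equals $C(q,m)$.

To see that the omitted pairs are needed, take $t=2$ and $N\equiv3\pmod 6$, so that $m=2N$. The printed sum is then empty. But for large $N$, the permutations with cycles of lengths $N/3$ and $2N/3$ satisfy $g^m=1$, have no $N$-cycle, and form a proportion $9/(2N^2)$ of $S_n$. This agrees with $C(2,m)=9/2$.
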